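# One tube and a Klein bottle: a short construction of exotic pinched manifolds that are not locally symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Farrell and Ontaneda. In every dimension $n\ge6$ there are closed manifolds with curvature arbitrarily close to $-1$, not homotopy equivalent to locally symmetric spaces, and a homotopy equivalence between them that is not homotopic to a PL homeomorphism. The proof does not use Farrell–Jones rigidity. It uses a twofold branched cover, one curvature estimate, and the nonzero cup square of the Klein bottle.

## 1. Introduction

Call a metric *$\varepsilon$-pinched* if its sectional curvatures lie in $[-1-\varepsilon,-1+\varepsilon]$. Smooth manifolds carry their Whitehead PL structures. Homology and cohomology have $\mathbb Z/2$ coefficients unless stated otherwise.

**Theorem** (Farrell–Ontaneda [FO, Theorem 1]). *Given $n\ge6$ and $\varepsilon>0$, there are closed Riemannian $n$-manifolds $M_1,M_2$ and a homeomorphism $f:M_1\to M_2$ such that:*

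1. *$f$ is not homotopic to a PL homeomorphism. In particular, the harmonic map homotopic to $f$ is not a diffeomorphism.*
2. *$M_1$ and $M_2$ are $\varepsilon$-pinched.*
3. *$M_1$ and $M_2$ are not homotopy equivalent to a closed locally symmetric space.*

### Previous work

Farrell and Jones [FJ1] found pinched exotic smoothings of hyperbolic manifolds. The PL analogue is due to Ontaneda [O1] and Farrell–Jones–Ontaneda [FJO]. Ardanza obtained smooth examples satisfying (3) in dimensions $4k-1$; see [FO]. Riemannian hyperbolization [O2] has since given further exotic smoothings [ST], by a much longer construction.

The only proof of the Theorem that I know is the one in [FO]. It combines four results:

- the arithmetic construction of Farrell–Ontaneda–Raghunathan [FOR], extended to three submanifolds and two collar widths;
- Ontaneda's exotic metrics near a hypersurface;
- the Gromov–Thurston theorem [GT] on branched covers of unspecified degree;
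- Farrell–Jones topological rigidity [FJ2].

### What is new

The proof below invokes none of these four results. There are two main changes.

**A cup square replaces topological rigidity.** Regluing a hyperbolic manifold by a reflection produces a map to the Klein bottle. This gives an exotic structure whose Kirby–Siebenmann class satisfies $Sq^1\kappa\ne0$. The classical normal invariant then proves (1), just as it detects the exotic PL structure on $\mathbb{RP}^n$.

**The exotic structure sits in the tube around the branch locus.** One collar width and one interpolation therefore handle both the cone singularity and the exotic gluing.

In addition, the branching degree is exactly two, and the arithmetic reduces to two elementary lemmas. The Theorem does not ask for orientability, and we do not arrange it.

Several ideas are borrowed, but are proved here in full. The one-point intersection in Lemma 2 follows Charney–Davis [CD, §6]. Proposition 4 shortens an argument of Gromov–Thurston, in the version of Kapovich [K, §2]. Slow interpolation of warped metrics, as in Lemma 5, appears in [GT, FJ1, O1].

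### Classical tools

We use Mostow rigidity [M], basic CAT($-1$) geometry [BH], and the following general facts of high-dimensional topology.

**(A) Smoothing theory** [KS, Essays IV–V]. Let $N$ be a compact smooth manifold of dimension at least $6$. Smooth structures $\Sigma$ on $N$ that are standard near $\partial N$ are classified, up to isotopy relative to the boundary, by $[N/\partial N,\mathrm{Top}/O]$. The map
$$\mathrm{Top}/O\longrightarrow \mathrm{Top}/PL=K(\mathbb Z/2,3)$$
has $6$-connected fibre. It sends $\Sigma$ to the class $\kappa(\Sigma)\in H^3(N,\partial N)$ of the underlying PL structure. The classification is natural for coverings. Extending $\Sigma$ by the standard structure to a larger manifold extends $\kappa(\Sigma)$ by zero.

**(B) The s-cobordism theorem**, with topological invariance of Whitehead torsion [KS, Essay III]. Suppose in (A) that $N=S\times[0,1]$ with $S$ closed. Then there is a diffeomorphism $\Phi:N\to N_\Sigma$ equal to the identity near $S\times0$ and to $\psi\times\mathrm{id}$ near $S\times1$, for some $\psi\in\mathrm{Diff}(S)$.

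**(C) Sullivan's obstruction** [R, Chapter 3]. If $N$ in (A) is closed and $\mathrm{id}:N\to N_\Sigma$ is homotopic to a PL homeomorphism, then $Sq^1\kappa(\Sigma)=0$.

Fact (C) needs no hypothesis on $\pi_1N$. We recall why. The normal invariant of the homeomorphism is the image of $\kappa$ in $[N,G/PL]$, and it vanishes under the hypothesis. The fourth Postnikov stage of $G/PL$ is a $K(\mathbb Z,4)$-fibration over $K(\mathbb Z/2,2)$ with $k$-invariant $\beta Sq^2$, where $\beta$ is the integral Bockstein. The map from $\mathrm{Top}/PL$ factors through the fibre by $\beta$. Hence $\beta\kappa\in\beta Sq^2H^1(N)=0$, and $Sq^1\kappa$ is the reduction of $\beta\kappa$ mod $2$.

## 2. A right-angled block

Let $\mathcal O=\mathbb Z[\sqrt2]$, a principal ideal domain with conjugation $a\mapsto\bar a$. Put $\alpha=1+\sqrt2$, so that $\alpha\bar\alpha=-1$. On $\Lambda=\mathcal O^{n+1}$, with basis $e_0,\dots,e_n$, consider the unimodular form
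$$\langle x,y\rangle=-\alpha x_0y_0+x_1y_1+\dots+x_ny_n .$$
Its conjugate is positive definite. Let $\mathbb H^n=\{\langle x,x\rangle=-1,\ x_0>0\}$. The group $\Delta$ of isometries of $\Lambda$ preserving $\mathbb H^n$ acts properly and cocompactly on $\mathbb H^n$ [BHC].

For a unit vector $v$, put $H_v=v^\perp\cap\mathbb H^n$. For $m$ a positive multiple of $4$ and $1\le i\le n$, put
$$V_i(m)=\{v\in\Lambda:\ \langle v,v\rangle=1,\ v\equiv e_i \bmod m\}.$$

**Lemma 1.** *Let $v\in V_i(m)$ and $v'\in V_j(m)$ be distinct. Either $i\neq j$ and $\langle v,v'\rangle=0$, or*
$$\operatorname{dist}(H_v,H_{v'})\ge d_m:=\operatorname{arccosh}(m^2/2-1).$$

*Proof.* Write $\langle v,v'\rangle=\delta_{ij}+mz$ with $z\in\mathcal O$. Cauchy–Schwarz for the conjugate form gives $|\bar z|\le2/m$. If $z\ne0$, then $|z\bar z|\ge1$, so $|z|\ge m/2$ and $|\langle v,v'\rangle|\ge m^2/2-1$. This is the distance bound. If $z=0$ and $i=j$, equality in Cauchy–Schwarz forces $v=v'$. ∎

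Let $\Gamma_0\subset\Delta$ be the finite-index subgroup fixing $e_1,\dots,e_n$ modulo $4$. It preserves each $V_i(4)$.

**Lemma 2.** *The group $\Gamma_0$ is torsion-free. It acts transitively on the points of the form $H_{v_1}\cap\dots\cap H_{v_n}$ with $v_i\in V_i(4)$.*

*Proof.* For $\gamma\in\Gamma_0$ and $i\geq1$ we have $\langle\gamma e_0,e_i\rangle\equiv\langle\gamma e_0,\gamma e_i\rangle=0 \bmod 4$. Thus
$$\gamma\equiv\operatorname{diag}(\det\gamma,1,\dots,1)\pmod 4 .$$
Suppose $\gamma\ne1$ has finite order. By Minkowski's lemma, a finite-order automorphism of $\Lambda\cong\mathbb Z^{2n+2}$ that is trivial mod $4$ is trivial. So $\det\gamma=-1$ and $\gamma^2=1$.

Then $(1-\gamma)/2$ is an integral orthogonal projection, congruent to $\operatorname{diag}(1,0,\dots,0)$ mod $2$. Its image is an orthogonal summand $\mathcal Ox$ of $\Lambda$, with $x_1,\dots,x_n\in2\mathcal O$. By unimodularity, $u=\langle x,x\rangle$ is a unit. We have $\bar u>0$, and also $u>0$ because $\gamma$ preserves $\mathbb H^n$. Since $u\equiv-\alpha x_0^2 \bmod 4$,
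$$1=u\bar u\equiv-(x_0\bar x_0)^2\pmod4,$$
which is impossible.

Now suppose the $H_{v_i}$ have a common point. By Lemma 1 the $v_i$ are orthonormal, so $\Lambda=\mathcal Ov_0\perp\mathcal Ov_1\perp\dots\perp\mathcal Ov_n$ for some $v_0$. Comparing determinants, we can rescale $v_0$ by a unit so that $\langle v_0,v_0\rangle=-\alpha$ and its zeroth coordinate is positive. The map $e_i\mapsto v_i$ then lies in $\Gamma_0$. ∎

Thus $M_0=\Gamma_0\backslash\mathbb H^n$ is a closed hyperbolic manifold. The hyperplanes $H_v$, $v\in V_i(4)$, project to a closed embedded hypersurface $Y_i$, co-oriented by the vectors $v$. The hypersurfaces $Y_1,\dots,Y_n$ are pairwise orthogonal and have exactly one common point.

Let $K=(\mathbb R/\mathbb Z\times[0,1])/\big((a,0)\sim(-a,1)\big)$ be the Klein bottle.

**Proposition 3.** *There are a closed connected hyperbolic $(n-2)$-manifold $R$, a smooth map $p:R\to K$, and a regular fibre $U$ of $p$ with the following property. For every $w>0$ there is a compact connected hyperbolic $n$-manifold $W$ with corners such that:*

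- *(a) $\partial W=A\cup B$, where $A$ and $B$ are totally geodesic and meet at right angles along $C=A\cap B=\partial A=\partial B$.*
- *(b) The normal exponential map identifies the $w$-neighbourhood of $C$ with $C\times(\text{quarter disc})$, using the parallel normal frame given by $A$ and $B$.*
- *(c) $R$ is a component of $C$, the map $p$ extends to $W$, and $[U]\ne0$ in $H_{n-4}(W)$.*

*Proof.* **The twist.** The reflection $s:e_3\mapsto-e_3$ normalizes $\Gamma_0$. It preserves $V_i(4)$ for $i\neq3$ and sends $V_3(4)$ to $-V_3(4)$. So it induces an isometry of $M_0$ that preserves every $Y_i$ and reverses the co-orientation of $Y_3$ only.

Cut $M_0$ along $Y_4$ and reglue by $s$. The $Y_i$ close up to pairwise orthogonal hypersurfaces, still called $Y_i$, with exactly one common point. Let $M$ be the component of the new hyperbolic manifold containing that point.

The charts of $M_0$, composed with $s$ on one side of the cut, give an atlas of $M$ with transition maps in $\langle\Gamma_0,s\rangle$. Developing this atlas gives $M=\Gamma\backslash\mathbb H^n$ with $\Gamma\subset\langle\Gamma_0,s\rangle$. Each $Y_i$ is the image of the same hyperplanes as before.

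**The map to $K$.** Choose a smooth, odd, nondecreasing function $\lambda$ with $\lambda'(0)>0$ and $\lambda(t)=\frac12$ for $t\ge1$. Applying $\lambda$ to the signed distance from $Y_i$ defines a map $p_i:M_0\to\mathbb R/\mathbb Z$, which is smooth because $d_4>2$.

On the cut manifold, $p_4$ lifts to $[0,1]$. Since $p_3\circ s=-p_3$, the pair $(p_3,p_4)$ descends to a smooth map $p:M\to K$. Its fibre over $(0,0)$ is $Y_3\cap Y_4$.

Let $R$ be the component of $Y_1\cap Y_2$ through the common point. By orthogonality, $U=R\cap Y_3\cap Y_4$ is a regular fibre of $p|_R$. It meets the closed $4$-manifold $Y_5\cap\dots\cap Y_n$ transversally in one point. Hence $[U]\ne0$ in $H_{n-4}(M)$.

**The wide collar.** Choose $m$ with $d_m>2w$. Let $\Gamma_m\subset\Gamma$ be the finite-index subgroup fixing $e_1,e_2$ modulo $m$. The sets $V_1(m),V_2(m)$ define co-oriented hypersurfaces $Y_1',Y_2'$ in $\Gamma_m\backslash\mathbb H^n$.

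The manifold $R$ is the quotient of $H_{e_1}\cap H_{e_2}$ by its stabilizer in $\Gamma$. By Lemma 1 this stabilizer fixes $e_1$ and $e_2$, so it lies in $\Gamma_m$. Therefore $R$ lifts isometrically to a component of $Y_1'\cap Y_2'$.

Cut along $Y_1'\cup Y_2'$, and let $W$ be a component containing a copy of $R$. Let $A$ and $B$ be the faces coming from $Y_1'$ and $Y_2'$. This gives (a).

By Lemma 1, a nonempty intersection $H_v\cap H_{v'}$ with $v\in V_1(m)$ and $v'\in V_2(m)$ has distance at least $d_m>2w$ from every other hyperplane of these two families. This gives (b). The natural map $W\to M$ is the identity on $R$, which gives (c). ∎

## 3. The branched manifold

Let $P$ be the double of $W$ along $B$. Its boundary is totally geodesic and consists of two copies $A_-,A_+$ of $A$, joined along $C$. Form $X_k$ from $k$ copies of $P$ arranged cyclically, gluing $A_+$ of each copy to $A_-$ of the next.

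The closed manifold $X_k$ is hyperbolic away from $C$ and has cone angle $k\pi$ along $C$. For $k\ge2$ this angle is at least $2\pi$, so $X_k$ is locally CAT($-1$).

Put $X=X_4$, a twofold branched cover of the hyperbolic manifold $X_2$. Folding its eight copies of $W$ onto one is a retraction $X\to W$. Hence
$$[U]\neq0\quad\text{in }H_{n-4}(X).\tag{$*$}$$

**Proposition 4.** *$X$ is not homotopy equivalent to a closed locally symmetric space.*

*Proof.* Suppose $X\simeq X'$, with $X'$ closed and locally symmetric. The universal cover of $X'$ is contractible and Gromov hyperbolic, so it is a negatively curved symmetric space.

**Step 1: $X_3$ is homotopy equivalent to a hyperbolic manifold containing $P$.** The manifold $X$ is the double of $Q$, the union of two adjacent copies of $P$. Intrinsically, $\partial Q$ is the hyperbolic double of $A$, as is $\partial P$. Let $\rho$ be the reflection of $X$ in $\partial Q$.

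The lifts of $1$ and $\rho$ to $\widetilde X$ form a group containing $\pi_1X$ with index two. By Mostow rigidity, the action of $\pi_1X$ on $\widetilde X'$ extends to an isometric action of this group. On both $\widetilde X$ and $\widetilde X'$ the action is proper, and each finite subgroup has a nonempty convex fixed set. Both spaces are therefore classifying spaces for proper actions, so they are equivariantly homotopy equivalent [L, §1]. We obtain an isometric involution $\rho'$ of $X'$ and a homotopy equivalence of pairs
$$(Q,\partial Q)=(X/\rho,\operatorname{Fix}\rho)\longrightarrow(X'/\rho',\operatorname{Fix}\rho').$$

Each component of $\operatorname{Fix}\rho'$ is a closed totally geodesic submanifold homotopy equivalent to a component of $\partial Q$. It is thus a hypersurface. Among negatively curved symmetric spaces, only real hyperbolic space has totally geodesic hypersurfaces. So, after scaling, $Q'=X'/\rho'$ is a hyperbolic manifold with totally geodesic boundary.

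By Mostow rigidity in dimension $n-1$ and homotopy extension, we may assume that $Q\to Q'$ restricts to an isometry of boundaries. Gluing $P$ to both gives a homotopy equivalence
$$X_3=P\cup_\partial Q\longrightarrow Z:=P\cup_\partial Q'.$$
It is the identity on $P$, and $Z$ is a closed hyperbolic manifold.

**Step 2: a reflection of $X_3$ gives a contradiction.** The manifold $X_3$ contains three copies of $A$: the halves $A_\pm$ of $\partial P$, and a third copy $A'$. Let $\tau$ be the reflection of $X_3$ that fixes $A_-$ pointwise and exchanges $A_+$ with $A'$. Take a base point in $R$, and let $J$ and $J_-$ be the components of $\partial P$ and $A_-$ containing it. Then $\tau(J)\ne J$.

By Mostow rigidity, the automorphism $\tau_*$ of $\pi_1X_3=\pi_1Z$ is conjugation by an isometry $t$ of $\widetilde Z=\mathbb H^n$. This isometry commutes with $\pi_1J_-$. It therefore fixes pointwise the limit set of $\pi_1J_-$, which is infinite, and hence also the convex hull of that set.

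Since $J_-$ is compact with totally geodesic boundary, this hull is $\widetilde J_-$. It has nonempty interior in the hyperplane $H$ covering $J$. So $t$ is the identity or the reflection in $H$. In either case $t$ commutes with all of $\pi_1J$.

Consequently the based lift $\tilde\tau$ commutes with $\pi_1J$, and moves the points of $\widetilde J\subset\widetilde X_3$ a bounded distance. The angles on the two sides of $J$ along $C$ are $\pi$ and $2\pi$, so $\widetilde J$ is a convex copy of $\mathbb H^{n-1}$. In a CAT($-1$) space, geodesic lines at bounded distance coincide. Hence $\tilde\tau(\widetilde J)=\widetilde J$, contradicting $\tau(J)\neq J$. ∎

## 4. One curvature estimate

Put $S=R\times S^1$, with $\theta\in\mathbb R/2\pi\mathbb Z$. On $S\times(0,\infty)$ define
$$g_k=dr^2+\cosh^2 r\;g_R+k^2\sinh^2r\;d\theta^2 .$$
This is the hyperbolic tube with cone angle $2\pi k$. The metric $g_1$ extends smoothly over the core $R$.

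**Lemma 5.** *Fix $\psi\in\mathrm{Diff}(S)$ and $\varepsilon>0$. For all large $L$, there is an $\varepsilon$-pinched metric $g^\psi$ on $S\times[L,2L]$ that equals $g_1$ near $r=L$ and $(\psi\times\mathrm{id})^*g_2$ near $r=2L$.*

*Proof.* Fix a smooth $\chi:[1,2]\to[0,1]$ equal to $0$ near $1$ and to $1$ near $2$. Set
$$g^\psi=\big(1-\chi(r/L)\big)\,g_1+\chi(r/L)\,(\psi\times\mathrm{id})^*g_2=dr^2+e^{2r}h_r .$$
The functions $e^{-2r}\cosh^2r$ and $e^{-2r}\sinh^2r$ tend to $\frac14$, and their derivatives tend to $0$. Cover $S$ by finitely many compact coordinate patches. In these, the matrices $h_{ij}(x,r)$ are uniformly positive definite and uniformly $C^2$-bounded for $L\geq1$. Their first two $r$-derivatives tend uniformly to $0$ as $L\to\infty$.

Near a point $(x_0,r_0)$, substitute $r=r_0+t$ and $x=x_0+e^{-r_0}u$. The metric becomes
$$dt^2+e^{2t}\,h_{ij}(x_0+e^{-r_0}u,\ r_0+t)\,du^i\,du^j .$$
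As $L\to\infty$, its $2$-jet at the origin differs by a uniform $o(1)$ from that of
$$dt^2+e^{2t}\,h_{ij}(x_0,r_0)\,du^i\,du^j ,$$
which has constant curvature $-1$. These model jets lie in a compact set, and curvature depends continuously on the $2$-jet. ∎

For $\psi=\mathrm{id}$, the same formula works with the same $L$ when $R$ is replaced by any hyperbolic $(n-2)$-manifold, since the resulting metrics are locally isometric.

## 5. Proof of the Theorem

Fix $R$, $p$ and $U$ from Proposition 3.

**An exotic shell.** Since $K\cong\mathbb{RP}^2\#\mathbb{RP}^2$, there is a class $y\in H^1(K)$ with $y^2\ne0$. Let $E=S^1\times[0,1]$, and let $\omega$ generate $H^2(E,\partial E)$. The class $y\times\omega$ is represented by a map
$$(K\times E)/(K\times\partial E)\longrightarrow\mathrm{Top}/PL .$$
The domain is $4$-dimensional, so this map lifts to $\mathrm{Top}/O$. Precompose the lift with $p\times\mathrm{id}$. By (A) we obtain a smooth structure $\Sigma$ on $R\times E=S\times[0,1]$, standard near the boundary, with
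$$\kappa(\Sigma)=p^*y\times\omega,\qquad Sq^1\kappa(\Sigma)=p^*(y^2)\times\omega .$$
Both $y^2$ and $\omega$ are dual to a point. So $Sq^1\kappa(\Sigma)$ is dual to $U\times\{\mathrm{pt}\}$.

Let $\Phi$ and $\psi$ be given by (B). Choose $L$ so that Lemma 5 applies to both $\psi$ and $\mathrm{id}$. Only now choose $W$, with $w=3L$, and form $X$. This order of choices is possible because $R$ does not depend on $w$.

**The manifolds.** The $3L$-neighbourhood of $C$ in $X$ is $C\times(\text{disc})$, with cone metric of the form $g_2$. Taking $(r,\theta)$ as polar coordinates on the disc makes $X$ a smooth manifold. Let $M_1$ be this manifold with the following metric: around every component of $C$, use $g_1$ for $r\le L$ and $g^{\mathrm{id}}$ for $L\le r\le2L$, and elsewhere keep the hyperbolic metric.

To define $M_2$, change only the shell $S\times[L,2L]$ around $R$. Identify $[0,1]$ affinely with $[L,2L]$, and give the shell the smooth structure $\Sigma$ and the metric $\Phi_*g^\psi$. This metric equals $g_1$ near the inner boundary and $g_2$ near the outer boundary, so it fits smoothly with the rest.

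Let $f:M_1\to M_2$ be the identity map of $X$.

**Verification.** Lemma 5 gives (2), and Proposition 4 gives (3).

The class $\kappa\in H^3(X)$ of $M_2$ is the extension of $\kappa(\Sigma)$ by zero. So $Sq^1\kappa$ is Poincaré dual to a parallel copy of $U$, and is nonzero by $(*)$. By (C), $f$ is not homotopic to a PL homeomorphism. Every diffeomorphism is homotopic to a PL homeomorphism, so the harmonic map homotopic to $f$ is not a diffeomorphism. This proves (1). ∎

## 6. Two consequences

Theorems 2 and 3 of [FO] follow by the deductions used there. We do not treat its Theorems 4 and 5, which need additional pseudo-isotopy theory.

**The harmonic map $h\simeq f$ is not injective.** Otherwise it would be a smooth homeomorphism. By Scharlemann–Siebenmann [SS], a smooth homeomorphism of closed manifolds of dimension at least $6$ is homotopic to a PL homeomorphism. This contradicts (1).

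**There is a diffeomorphism between manifolds satisfying (2) and (3) whose harmonic representative is not injective.** Extend $p$ over $X$ using the retraction to $W$. Pull back the double cover $\widehat K\to K$ defined by $y$ to get $\widehat X\to X$. This cover is connected, since $p^*y\neq0$.

On the lifted shell, the smooth structure is pulled back from a map $(\widehat K\times E)/(\widehat K\times\partial E)\to\mathrm{Top}/O$. This map is null-homotopic, because its domain is $4$-dimensional and $y$ vanishes on $\widehat K$. By (A), the lift of $f$ is homotopic to a diffeomorphism. Its harmonic representative is the lift of $h$, which is not injective.

Pinching passes to covers. If $\widehat X$ were homotopy equivalent to a closed locally symmetric space, Mostow rigidity would extend the action of $\pi_1\widehat X$ on the symmetric space to $\pi_1X$. The extended action would be proper, and free because $\pi_1X$ is torsion-free. This contradicts Proposition 4.
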